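\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{clm}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\F}{\mathcal{F}}
\newcommand{\DR}{\ensuremath{\F\text{-}\mathrm{DR\text{-}TJ}}}

\title{Linear Kernels for Minor-Deletion\\ Reconfiguration in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a finite family of graphs, at least one of them planar. We place $k$ tokens on a graph $G$ so that the unoccupied vertices induce a graph with no minor in $\F$. We ask whether the tokens can reach a second such placement, jumping one at a time and always keeping this property. Special cases include the reconfiguration of vertex covers, of feedback vertex sets, and of modulators to any fixed treewidth, pathwidth, or treedepth.

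We prove that each of these problems has a kernel of size $O(k)$ on planar graphs, and more generally on every class that excludes a topological minor. This is a reconfiguration counterpart of the meta-kernelization theorems for optimization. The main step is to show that a large protrusion can be shrunk without changing which solutions can reach each other.

We also show that the restriction on $G$ cannot be dropped. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, on general graphs there is no polynomial kernel for reconfiguring modulators to treewidth $\eta$, for any $\eta\ge 11$, or for reconfiguring odd cycle transversals. The corresponding optimization problems have polynomial kernels, so this answers a question of Bousquet and Cranston.
\end{abstract}

\section{Introduction}

In a \emph{reconfiguration problem} we are given two solutions of an instance of some base problem, and we must decide whether one can be changed into the other by small steps, passing only through solutions. We consider problems whose solutions are vertex sets, which we picture as tokens. In the \emph{Token Jumping} model~\cite{KMM}, a step moves one token to any unoccupied vertex. See~\cite{BMNS} for a survey.

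Our base problem is minor deletion. Fix a finite family $\F$ of graphs. A set $X\subseteq V(G)$ is a \emph{solution} of $G$ if $G-X$ has no minor in $\F$. An instance of \textsc{$\F$-Deletion Reconfiguration} (abbreviated \DR) consists of a graph $G$ and solutions $S$ and $T$ of size $k$. It is a \textsf{yes}-instance if token jumps can transform $S$ into $T$ so that every intermediate set is a solution. For $\F=\{K_2\}$ the solutions are the vertex covers, and for $\F=\{K_3\}$ they are the feedback vertex sets. Already the first of these cases is PSPACE-complete on planar graphs~\cite{HD}.

\paragraph*{Parameterized Algorithms.}
A \emph{kernel} of size $f(k)$ is a polynomial-time algorithm that turns each instance into an equivalent one of size at most $f(k)$. For optimization problems on sparse graphs, linear kernels come from general theorems. Bodlaender et al.~\cite{BFLPST} proved such a \emph{meta-kernelization} theorem for graphs on surfaces. Versions followed for graphs excluding a minor~\cite{FLST} and for graphs excluding a topological minor~\cite{Kim}. In particular, whenever $\F$ contains a planar graph, finding a solution of size $k$ has a linear kernel on every class excluding a topological minor. Kim et al.~\cite{Kim} proved this for families of connected graphs, and Sharma and W\l odarczyk~\cite{SW} recently removed the connectivity assumption.

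Much less is known for reconfiguration. Bousquet and Cranston~\cite{BC} gave the first linear kernel, for independent sets in planar graphs. Bousquet, De Meyer, and Pierron~\cite{BDP} gave one for independent sets in graphs of bounded treewidth. Both proofs are specific to independent sets, and~\cite{BC} points out the contrast with the general theorems for optimization. Our main result is such a theorem for reconfiguration.

\begin{theorem}\label{main-thm}
Fix a positive integer $r$ and a finite family $\F$ that contains a planar graph. On graphs with no $K_r$ topological minor, \DR{} has a kernel with $O(k)$ vertices. The graph it outputs is a topological minor of the input graph.
\end{theorem}

Searching through all vertex subsets of the kernel decides each of these problems in time $2^{O(k)}+n^{O(1)}$. To our knowledge, no linear kernel was known even for feedback vertex sets in planar graphs. Our proof uses well-quasi-ordering, so it shows that the algorithm exists but gives no explicit constant.

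The kernels for optimization cut the graph into $O(k)$ \emph{protrusions}, which are subgraphs with bounded treewidth and bounded boundary. They then replace each protrusion by a small graph with the same partial solutions, up to equivalence. For reconfiguration this is not enough. Tokens that travel through a protrusion can make a long sequence of demands on the rest of the graph, and a replacement must preserve these too. Indeed, for other reconfiguration problems, long subgraphs of bounded treewidth can act as the tapes of a machine~\cite{BDMMP}. We show that for minor deletion a protrusion has only boundedly many behaviors.

On general graphs, the optimization problem still has a polynomial kernel whenever $\F$ contains a planar graph~\cite{FLMS}. Here reconfiguration is different.

\begin{theorem}\label{lower-thm}
Suppose that $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. On general graphs, Token Jumping has no kernel of size polynomial in $k$ when the solutions are
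\begin{enumerate}[(a),nosep]
\item the sets $X$ such that $G-X$ has treewidth at most $\eta$, for any fixed $\eta\ge 11$; or
\item the sets $X$ such that $G-X$ is bipartite.
\end{enumerate}
\end{theorem}

Bousquet and Cranston~\cite{BC} asked for a problem that has a polynomial kernel while its reconfiguration version has none. By~\cite{FLMS}, part (a) gives such problems. So does part (b) if randomized kernels are allowed~\cite{KW}. Part (a) holds even on a class of bounded expansion (Remark~\ref{rem:expansion}), so Theorem~\ref{main-thm} does not extend to such classes.

We prove Theorem~\ref{main-thm} in Section~\ref{sec:main} and Theorem~\ref{lower-thm} in Section~\ref{sec:lower}. Mouawad et al.~\cite{MNRSS} gave polynomial kernels on general graphs for reconfiguring vertex covers and feedback vertex sets, which are the cases $\eta=0$ and $\eta=1$. This leaves a gap.

\begin{question}
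What is the least $\eta$ for which reconfiguring modulators to treewidth $\eta$ has no polynomial kernel on general graphs?
\end{question}

\paragraph*{Related work: Protrusions and Reconfiguration.}
We use the protrusion decomposition of~\cite{Kim} as a black box. Using well-quasi-ordering to replace a protrusion by one of its minors is an idea from~\cite{FLMS}. Contracting disjoint paths between two similar cuts is a classical way to bound obstructions; see Lagergren~\cite{Lag}. Our treatment of disconnected members of $\F$ adapts the dichotomy property of~\cite{SW}. The new ingredients in Theorem~\ref{main-thm} are in Sections~\ref{sec:few} and~\ref{sec:many}, where we lift a whole reconfiguration sequence from the smaller graph to the larger one. M\"ahlmann et al.~\cite{Mah} recently used model checking to obtain fixed-parameter algorithms for variants of modulator reconfiguration on minor-free graphs. Note that Theorem~\ref{main-thm} does not contain the results of~\cite{BC,BDP}, whose parameter is the size of the independent set and not of its complement.

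\section{Main General Theorem}\label{sec:main}

\subsection{Proof Overview and Key Ideas}

Fix $r$ and $\F$, and let $h$ be the largest order of a graph in $\F$. Since $\F$ contains a planar graph, there is a constant $\eta$ such that each graph with no minor in $\F$ has treewidth at most $\eta$~\cite{RS5}. All hidden constants depend only on $r$ and $\F$. We assume that $k\ge1$.

A \emph{walk} in a graph is a sequence of vertex sets in which consecutive sets differ in at most one vertex. Two solutions are \emph{joined} if some walk between them consists of solutions of size at most $k+1$. Supersets of solutions are solutions, so two solutions are joined whenever their union has size at most $k+1$. The next remark is standard; compare~\cite{KMM}.

\begin{remark}\label{rem:walk}
$(G,S,T)$ is a \textsf{yes}-instance if and only if $S$ and $T$ are joined.
\end{remark}
\begin{proof}
Two solutions of size $k$ that differ by a jump are joined. Conversely, take a shortest walk joining $S$ and $T$. For each solution of size at most $k$, its supersets of size $k$ can reach each other by jumps. Consecutive sets of size at most $k$ have a common superset of size $k$. Finally, each set of size $k+1$ lies between two sets that differ by one jump.
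\end{proof}

A \emph{$t$-decomposition} of $(G,S,T)$ is a partition of $V(G)$ into a \emph{core}, which contains $S\cup T$, and some \emph{parts}. Each part $I$ must satisfy $|N(I)|\le t$, with $N(I)$ contained in the core. Since $I$ avoids $S$, the graph $G[I]$ has treewidth at most $\eta$. The \emph{size} of the decomposition is the size of its core plus its number of parts.

A \emph{pattern} is a connected graph on at most $h$ vertices, and $\pi$ denotes the number of patterns. A pattern \emph{occurs} in $I$ if it is a minor of $G[I]$. A decomposition is \emph{ample} if each pattern that occurs in some part occurs in at least $k+h+2$ parts.

\begin{lemma}\label{lem:ample}
There is a constant $t$ such that, if $G$ has no $K_r$ topological minor, then we can find an ample $t$-decomposition of size $O(k)$ in polynomial time.
\end{lemma}

\begin{lemma}\label{key-lem}
For each $t\ge1$ there is a constant $c$ with the following property. Suppose we are given an ample $t$-decomposition of $(G,S,T)$ in which some part has more than $c$ vertices. In polynomial time we can find an equivalent instance $(G',S,T)$, where $G'$ is a topological minor of $G$ with fewer vertices, together with an ample $t$-decomposition of it whose size is no larger.
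\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Apply Lemma~\ref{lem:ample}, and then apply Lemma~\ref{key-lem} as long as possible. This takes at most $|V(G)|$ rounds. At the end, the core has $O(k)$ vertices and each of the $O(k)$ parts has at most $c$ vertices.
\end{proof}

Most of our work goes into Lemma~\ref{key-lem}. Inside a large part we find a long row of similar segments, and we contract one of them. A walk in $G$ projects to a walk in the contracted graph. The difficulty is the converse, where we must put the missing segment back.

At any one time, we can insert the missing segment next to a segment that has no tokens. So we think of it as a bubble that must keep away from the tokens. A group of tokens may cross the entire row and push the bubble toward one end. To get the bubble past this group, we create a second bubble behind the group, and pay for it by contracting a segment in the middle. Once the group has passed the contracted segment, the contraction cancels the first bubble instead. By induction, this handles every bounded number of tokens (Section~\ref{sec:few}).

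The row may also fill up with many tokens. In that case we contract most of the row and thereby save many of them. We use the saved tokens to cut the part off from the rest of the graph, until the row has few tokens again (Section~\ref{sec:many}).

\subsection{Finding an Ample Decomposition}

We start from the following result, stated in our terminology.

\begin{lemma}[Kim et al.~\cite{Kim}]\label{lem:kim}
Suppose that $G$ has no $K_r$ topological minor, and that $X$ is a nonempty set such that $G-X$ has treewidth at most $\eta$. In polynomial time we can partition $V(G)$ into a set $Y\supseteq X$ of size $O(|X|)$ and $O(|X|)$ further sets, each having $O(1)$ neighbors, all of them in $Y$. The constants depend only on $r$ and $\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ample}]
Apply Lemma~\ref{lem:kim} to $S\cup T$. Let $K:=k+h+2$, let $b:=4(\eta+1)$, and let $\nu_0:=2b\pi K$. While some pattern $F$ occurs in at least one but fewer than $K$ parts, we perform the following round.

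For each part where $F$ occurs, take a rooted tree decomposition of width at most $\eta$ in which every node has at most two children. Repeatedly select a lowest node whose subtree contains a model of $F$ among the vertices not yet discarded, and discard all vertices in the bags of this subtree. In total we get some number $\nu$ of disjoint models of $F$, and $\nu$ nodes. Since $F$ is connected, the bags of these nodes meet every model of $F$ in a part. If $\nu<\nu_0$, then we mark these nodes.

If $\nu\ge\nu_0$, then we keep $\nu_0$ of the models and run the procedure again, now selecting a lowest node whose subtree contains at least $b$ of them among the vertices not yet discarded. We mark the selected nodes. There are at most $\nu_0/b$ of these, and after we delete their bags each component of a part contains fewer than $b$ of the models.

In both cases we close the set of marked nodes under least common ancestors, which at most doubles its size. We move the marked bags into the core, and split each part according to the components of its tree minus the marked nodes. Each such component is adjacent to at most two marked nodes. So the size of the decomposition grows by $O(k)$, and the bound on neighborhoods grows by at most $2\eta+2$. In the first case $F$ no longer occurs. In the second case we moved at most $\nu_0/2$ vertices, so at least $\nu_0/(2b)=\pi K$ components of the new parts contain a model of $F$. We make $\pi K$ of these components into separate parts.

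A round changes fewer than $K$ old parts. So a pattern that occurs in $\pi K$ parts still occurs in at least $K$ parts after $\pi-1$ more rounds. A pattern that has disappeared never returns. Thus each pattern is treated at most once, and there are at most $\pi$ rounds.
\end{proof}

\subsection{Walks in Boundaried Graphs}

A \emph{boundaried graph} $A$ has a set $\partial A$ of vertices with distinct labels. Its other vertices are \emph{inner}. An ordinary graph has empty boundary. If $A$ and $C$ use the same labels, then we form $A\oplus C$ from their disjoint union by identifying equally labeled vertices and merging parallel edges. We only compare boundaried graphs that use the same labels.

We write $B\le A$ if $A$ contains a minor model of $B$ in which each boundary vertex of $A$ lies in the branch set of the equally labeled vertex of $B$. We write $A\approx B$ if, for all $C$ and all $W\subseteq V(C)$, the graphs $(A\oplus C)-W$ and $(B\oplus C)-W$ have the same minors on at most $h$ vertices.

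\begin{lemma}\label{lem:known}
Fix a finite set of labels.
\begin{enumerate}[(a),nosep]
\item Each infinite sequence $A_1,A_2,\ldots$ of boundaried graphs has $A_i\le A_j$ for some $i<j$.
\item The relation $\approx$ has finitely many classes.
\end{enumerate}
\end{lemma}

Part (a) follows from the labeled Graph Minor Theorem~\cite{RS23}. Part (b) follows from Courcelle's theorem~\cite{Cou} that monadic second-order properties have finite index, applied to containing each fixed minor and to the graphs $A-D$ with $D\subseteq\partial A$.

Let $Z\subseteq V(A)$ and $Y\subseteq V(B)$. We say that $Y$ is \emph{as good as} $Z$ if $|Y|\le|Z|$ and, for all $C$ and all $W\subseteq V(C)$,
\[
Z\cup W \text{ is a solution of } A\oplus C\quad\Longrightarrow\quad Y\cup W\text{ is a solution of } B\oplus C.
\]
A walk $Y_0,\ldots,Y_m$ in $B$ \emph{follows} a walk $Z_0,\ldots,Z_\tau$ in $A$ if there are times $i_0,\ldots,i_m\in\{0,\ldots,\tau\}$ such that $i_0=0$, $i_m=\tau$, consecutive times differ by at most $1$, and each $Y_s$ is as good as $Z_{i_s}$. Note that the times may go backward. Following is transitive. In ordinary graphs, a walk that follows a walk of solutions of size at most $k+1$ is again such a walk.

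A walk is an \emph{$M$-tour} if it starts and ends with $\emptyset$ and its sets have size at most $M$. We say that $B$ \emph{$M$-simulates} $A$ if each $M$-tour in $A$ is followed by a walk in $B$, which is necessarily an $M$-tour. We write $A\equiv_M B$ if each $M$-simulates the other. This is an equivalence relation.

We have two ways to build a walk that follows a given one. For the first, fix a model showing that $B\le A$. The \emph{projection} $\varphi(Z)$ of a set $Z\subseteq V(A)$ consists of the vertices of $B$ whose branch sets meet $Z$.

\begin{lemma}\label{lem:proj}
If $B\le A$, then each walk in $A$ is followed by its projection.
\end{lemma}
\begin{proof}
The branch sets are disjoint, so $|\varphi(Z)|\le|Z|$ and walks project to walks. For all $C$ and $W$, the graph $(B\oplus C)-(\varphi(Z)\cup W)$ is a minor of $(A\oplus C)-(Z\cup W)$.
\end{proof}

We call $A'$ a \emph{piece} of $A$ if $A=A'\oplus C$ for some $C$, and no inner vertex of $A'$ lies in $\partial A$. \emph{Replacing} $A'$ by $B'$ gives the graph $B'\oplus C$, with boundary $\partial A$.

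\begin{lemma}\label{lem:local}
Form $B$ from $A$ by replacing a piece $A'$ by $B'$. Let $U\subseteq V(A')$ contain all inner vertices of $A'$. Let $Z_0,\ldots,Z_\tau$ be a walk in $A$, and suppose that $Y_0,\ldots,Y_m$ in $B'$ follows the walk $(Z_i\cap U)_i$ in $A'$. Then $Z_0,\ldots,Z_\tau$ is followed by a walk in $B$ from $Y_0\cup(Z_0\setminus U)$ to $Y_m\cup(Z_\tau\setminus U)$, all of whose sets have the form $Y_s\cup(Z_i\setminus U)$.

In particular, if $B'$ $M$-simulates $A'$, then $B$ $M$-simulates $A$.
\end{lemma}
\begin{proof}
If $Y_s$ is as good as $Z_i\cap U$, then $Y_s\cup(Z_i\setminus U)$ is as good as $Z_i$. To see this, apply the definition with everything outside $A'$ included in $C$, and with $Z_i\setminus U$ included in $W$. Now consider the sequence of sets $Y_s\cup(Z_{i_s}\setminus U)$. If both terms change from $s$ to $s+1$, then $Z_{i_s}\cap U=Z_{i_{s+1}}\cap U$. In that case we insert the set $Y_s\cup(Z_{i_{s+1}}\setminus U)$, with time $i_{s+1}$. The result is the desired walk.
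\end{proof}

\subsection{Finding a Row of Segments}

A \emph{segment} of \emph{width} $w$ is a boundaried graph whose boundary consists of distinct \emph{left} vertices $\ell_1,\ldots,\ell_w$ and distinct \emph{right} vertices $r_1,\ldots,r_w$. We allow $\ell_a=r_b$ only when $a=b$, and such a vertex is \emph{persistent}. The \emph{shape} of a segment is its width together with the set of persistent indices. A segment is \emph{linked} if it has $w$ disjoint paths joining each $\ell_a$ to $r_a$.

For segments $H$ and $H'$ of the same shape, we form $HH'$ by identifying the right vertices of $H$ with the left vertices of $H'$. This is a segment of the same shape. Given $H_0,\ldots,H_N$, we write $H[i,j]:=H_iH_{i+1}\cdots H_j$. We will take minors of such a product in two ways. We can replace a factor by a minor of it. And if there are at least two factors, then we can \emph{contract} a linked factor, by contracting its $w$ paths and deleting the rest of it; this removes it from the product.

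\begin{lemma}\label{lem:row}
Fix positive integers $t$ and $N$. Let $\sim$ be an equivalence relation with finitely many classes on the segments of width at most $2t$ and treewidth less than $t$. There is a constant $c$ with the following property. Let $P$ be a boundaried graph with $|\partial P|\le t$, treewidth less than $t$, and more than $c$ vertices. Then $P$ has a piece $H[0,N]$ with at most $c$ vertices such that
\begin{enumerate}[(a),nosep]
\item the $H_i$ are linked segments of one shape, of width at most $2t$, and each has an inner vertex;
\item all segments $H[i,j]$ with $0\le i\le j\le N$ are $\sim$-equivalent; and
\item $H_0\le H_1\le\cdots\le H_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{cut} is a pair $(I,D)$ of disjoint finite vertex sets with $N(I)\subseteq D$. Its \emph{order} is $|D|$. It is \emph{below} $(I',D')$ if $I\subseteq I'$ and $I\cup D\subseteq I'\cup D'$. In this case the graph \emph{between} the two cuts is the one induced by $(I'\cup D')\setminus I$.

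Suppose that for each $c$ there is a counterexample $P_c$. Take a rooted tree decomposition of $P_c$ of width less than $t$, in which each node has at most two children, and add $\partial P_c$ to every bag. Each node gives a cut $(I,D)$ of order at most $2t$, where $D$ is its bag and $I\cup D$ is the union of the bags in its subtree. Descend from the root, always to a child with $|I\cup D|$ largest. Read this path upward, skipping the nodes where $|I\cup D|$ does not grow. We get an increasing chain of cuts $(I_i,D_i)$ with
\[
i-1\le|I_i\cup D_i|\le 2^{i+1}t\qquad\text{and}\qquad I_i\cap\partial P_c=\emptyset.
\]
The length of this chain tends to infinity with $c$. For each $i$, the first $i$ cuts and the graph induced by $I_i\cup D_i$ have only finitely many isomorphism types. So K\"onig's Lemma gives an infinite graph with an infinite chain of cuts $(I_i,D_i)$, such that each initial part of the chain, with the graph it induces, appears in $P_c$ for infinitely many $c$.

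In this infinite graph, call a cut \emph{admissible} if it is below some $(I_i,D_i)$. Let $w$ be least such that each $(I_i,D_i)$ has an admissible cut of order at most $w$ above it. Then $w\le 2t$, and for some $i_0$ each admissible cut above $(I_{i_0},D_{i_0})$ has order at least $w$. Above $(I_{i_0},D_{i_0})$, choose an infinite increasing sequence of admissible cuts $(J_i,E_i)$ of order $w$, with $|J_{i+1}|>|J_i|+w$. For $i<j$, let $K_{ij}$ be the graph between $(J_i,E_i)$ and $(J_j,E_j)$.

The graph $K_{i,i+1}$ has $w$ disjoint paths from $E_i$ to $E_{i+1}$. Otherwise, by Menger's Theorem, some set $D$ with $|D|<w$ meets all such paths. Let $R$ be the set of vertices reachable from $E_i\setminus D$ in $K_{i,i+1}-D$. Then $(J_i\cup R,D)$ is a cut above $(J_i,E_i)$ and below $(J_{i+1},E_{i+1})$, contradicting the choice of $i_0$.

Number $E_1$ arbitrarily, and number each later $E_i$ along these paths. Now each $K_{ij}$ is a linked segment with an inner vertex, and $K_{ij}K_{jl}=K_{il}$. By Ramsey's Theorem, we can pass to an infinite subsequence on which all $K_{ij}$ have the same shape and the same $\sim$-class, and on which $K_{ij}\le K_{jl}$ holds either for all $i<j<l$ or for none. Lemma~\ref{lem:known}(a) gives $i<j$ with $K_{i,i+1}\le K_{j,j+1}$, and contracting gives $K_{j,j+1}\le K_{i+1,j+1}$. So the relation holds for all triples.

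Thus any $N+1$ consecutive segments $K_{i,i+1}$ satisfy (a)--(c). They lie below some $(I_i,D_i)$, so their product is a piece of $P_c$ for infinitely many $c$. This is a contradiction once $c$ exceeds the order of the product.
\end{proof}

\subsection{Walks with Few Tokens}\label{sec:few}

The next lemma makes the bubble argument precise.

\begin{lemma}\label{lem:shift}
Let $M\ge0$ and $N:=2\cdot4^M-1$. Let $H_0\le\cdots\le H_N$ be linked segments of one shape, with $H_j\approx H_{j-1}H_j$ for all $j\ge1$. Then $H[0,N]$ $M$-simulates $H[1,N]$.
\end{lemma}
\begin{proof}
We use induction on $M$. If $M=0$, then $N=1$ and a tour contains only empty sets, so the lemma follows from $H_1\approx H_0H_1$. Now let $M\ge1$, and write $N=4n+3$, where $n=2\cdot4^{M-1}-1$. We group the segments as
\[
H[1,N]=Q_1\,H_{n+1}\,Q_2\,H_{2n+2}\,Q_3\,H_{3n+3}\,Q_4,
\]
where each \emph{block} $Q_p$ is a product of $n$ segments. Let $U_p$ be the set of non-persistent vertices of $Q_p$. These four sets are disjoint. To \emph{stretch} a block $H[a,b]$ is to replace it by $H[a-1,b]$. By induction, the stretched block $(M-1)$-simulates the original.

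Let $Z_0,\ldots,Z_\tau$ be an $M$-tour in $H[1,N]$. We may assume that it avoids the persistent vertices, by applying Lemma~\ref{lem:local} with the whole graph as the piece and with $U$ its set of non-persistent vertices. Let $\Gamma$ be the graph whose vertices are the pairs $(i,Y)$ such that $Y\subseteq V(H[0,N])$ is as good as $Z_i$. Two pairs are adjacent if their times differ by at most $1$ and their sets differ in at most one vertex. We must connect $(0,\emptyset)$ to $(\tau,\emptyset)$ in $\Gamma$.

For each $j$, fix a model of $H_{j-1}$ in $H_j$. To \emph{shift} a factor $H_j$ is to replace it by its minor $H_{j-1}$. Shifting all factors of $H[1,N]$ gives a projection $\sigma$ to $H[0,N-1]$. Both $H[1,N]$ and $H[0,N-1]$ are subgraphs of $H[0,N]$, so we can define
\[
L_i:=(i,Z_i)\qquad\text{and}\qquad R_i:=(i,\sigma(Z_i)).
\]
Informally, the extra segment lies to the left of the tokens in $L_i$, and to their right in $R_i$.

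For $p\in\{1,2,3,4\}$, a time $i$ has \emph{type $p$} if $|Z_i|=M$ and $Z_i\subseteq U_p$. The times $0$ and $\tau$ have \emph{type $0$}, and for them $L_i=R_i$. Other times have no type.

\begin{clm}\label{clm:one}
Let $i<j$ be times with types, and let $p\in\{1,2,3,4\}$. Suppose that no time in $[i,j]$ has type $p$. At each of $i$ and $j$, take the pair $L$ if its type is greater than $p$, and the pair $R$ otherwise. These two pairs are connected in $\Gamma$.
\end{clm}
\begin{proof}
The restriction of $Z_i,\ldots,Z_j$ to $U_p$ is an $(M-1)$-tour. Stretch $Q_p$. By Lemma~\ref{lem:local}, the resulting graph has a walk from $Z_i$ to $Z_j$ that follows $Z_i,\ldots,Z_j$. Now shift each factor to the left of the stretched block. This gives exactly $H[0,N]$. The projection acts as $\sigma$ on the blocks to the left of $Q_p$, and as the identity on those to its right. So the claim follows from Lemma~\ref{lem:proj}.
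\end{proof}

\begin{clm}\label{clm:two}
Suppose that $i$ has type $2$, that $j$ has type $3$, and that no time between them has type $1$ or $4$. Then $L_i$ and $R_j$ are connected in $\Gamma$.
\end{clm}
\begin{proof}
Consider the part of the tour between $i$ and $j$, in whichever order these times come. Its restrictions to $U_1$ and $U_4$ are $(M-1)$-tours. Stretch $Q_1$ and apply Lemma~\ref{lem:local}. The new walk has the same ends, and its restriction to $U_4$ is still an $(M-1)$-tour. So we can also stretch $Q_4$ and apply Lemma~\ref{lem:local} again. We now have a walk between $Z_i$ and $Z_j$ in
\[
H[0,2n+1]\;H_{2n+2}\;H[2n+3,3n+3]\;H[3n+3,N].
\]
Contract $H_{2n+2}$, and shift the factors of $H[2n+3,3n+3]$. This gives exactly $H[0,N]$. The projection is the identity on $U_2$ and acts as $\sigma$ on $U_3$. Again Lemma~\ref{lem:proj} completes the proof.
\end{proof}

Call a time \emph{extreme} if it has type $0$, $1$, or $4$. Assign to it the pair $L$ if its type is $4$, and the pair $R$ otherwise. It suffices to connect the pairs assigned to any two consecutive extreme times. If neither time has type $1$, then we use Claim~\ref{clm:one} with $p=1$. If neither has type $4$, then we use it with $p=4$.

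So suppose that one of the times, $i$, has type $4$, and the other, $j$, has type $1$. If for some $p\in\{2,3\}$ no time between them has type $p$, then Claim~\ref{clm:one} connects $L_i$ to $R_j$. Otherwise, choose times $u$ and $v$ between them, of types $2$ and $3$. Claim~\ref{clm:one} with $p=1$ connects $L_i$ to $L_u$. Claim~\ref{clm:two} connects $L_u$ to $R_v$. Finally, Claim~\ref{clm:one} with $p=4$ connects $R_v$ to $R_j$.
\end{proof}

\begin{corollary}\label{cor:index}
Fix $M$, a finite set of labels, and a bound on the treewidth. On the corresponding boundaried graphs, $\equiv_M$ has finitely many classes.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:row} with $t$ large enough, with the relation $\approx$, and with $N=2\cdot4^M-1$. If $P$ has more than $c$ vertices, then form $P'$ by replacing the resulting piece $H[0,N]$ by $H[1,N]$. Now $P'\le P$, and $P'$ has fewer vertices. By Lemmas~\ref{lem:proj}, \ref{lem:local}, and~\ref{lem:shift}, we have $P'\equiv_M P$. So each class contains a graph with at most $c$ vertices.
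\end{proof}

\subsection{Walks with Many Tokens}\label{sec:many}

A walk from $S$ to $T$ can put up to $k+1$ tokens in one part, so Corollary~\ref{cor:index} does not apply to it directly. We now show that a single constant $M$ suffices.

\begin{proof}[Proof of Lemma~\ref{key-lem}]
Let
\[
t':=t+\eta+1,\qquad s:=t(\pi h+1),\qquad M:=8t'+2s.
\]
Let $\sim$ be the intersection of $\approx$ and $\equiv_M$. By Lemma~\ref{lem:known}(b) and Corollary~\ref{cor:index}, we can apply Lemma~\ref{lem:row} with $t'$, $\sim$, and $N=3$. Let $c$ be the resulting constant.

Let $I$ be a part with more than $c$ vertices. The graph $G[I\cup N(I)]$, with boundary $N(I)$, has treewidth less than $t'$. So it has a piece $B:=H_0H_1H_2H_3$ as in Lemma~\ref{lem:row}. There are only finitely many such rows with at most $c$ vertices. The algorithm stores a list of them, and finds $B$ by trying all sets of at most $c$ vertices. Write $G=B\oplus C$. The inner vertices of $B$ lie in $I$, so $S\cup T\subseteq V(C)$. Also, $|\partial B|\le4t'$.

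Let $A:=H_1H_2H_3$. Let $J$ be the segment of the same shape that has no inner vertices and whose edges are $\ell_ar_a$ for the non-persistent indices $a$. Define
\[
G':=(JA)\oplus C\qquad\text{and}\qquad G'':=A\oplus C.
\]
Since $H_0$ is linked and has an inner vertex, $G'$ is a topological minor of $G$ with fewer vertices. Removing the inner vertices of $H_0$ from $I$ gives a $t$-decomposition of $G'$. We have $A\le JA\le B$ and $A\approx B$. Taking $W:=V(G)\setminus I$ in the definition of $\approx$ shows that the same patterns occur in this part before and after the change. So the new decomposition is ample.

The projections from $G$ to $G'$ and from $G'$ to $G''$ fix $S$ and $T$. By Lemma~\ref{lem:proj} and Remark~\ref{rem:walk}, it remains to show that if $S$ and $T$ are joined in $G''$, then they are joined in $G$.

\begin{clm}\label{clm:rescue}
Let $X$ be a solution of $G''$ with $|X|\le k+1$, and let $W:=X\cap V(C)$. There is a set $R$ with $|R|\le s$ such that $W\cup R$ is a solution of $G$.
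\end{clm}
\begin{proof}
For each pattern that occurs in $I$, choose $h$ other parts that avoid $X$ and in which it occurs. These exist because the decomposition is ample. Let $R$ be the union of the neighborhoods of $I$ and of all chosen parts. Then $|R|\le s$.

Suppose that $G-W-R$ contains a model of some $F\in\F$. The model of each component of $F$ lies inside $I$, or inside one chosen part, or outside all of these. Consider a component whose model lies in $I$. It is a pattern, and $F$ has at most $h-1$ other components. So some part chosen for this pattern is unused, and we can move the component there. Repeating this gives a model of $F$ in $G-W-R-I$. This graph is a subgraph of $C-W$, and hence of $G''-X$, a contradiction.
\end{proof}

Let $X_0,\ldots,X_\tau$ be a walk joining $S$ and $T$ in $G''$. Let $W_i:=X_i\cap V(C)$ and $Z_i:=X_i\setminus W_i$. A time $i$ is \emph{heavy} if $|Z_i|\ge M$; in this case $|W_i|\le k+1-M$. An \emph{anchor} is a heavy time or one of $0$ and $\tau$. Note that $Z_0=Z_\tau=\emptyset$. For each anchor $i$ we define a solution $D_i$ of $G$. We let $D_0:=S$ and $D_\tau:=T$. For heavy $i$ we let $D_i:=W_i\cup R_i$, with $R_i$ from Claim~\ref{clm:rescue}. It suffices to join $D_i$ and $D_j$ for any two consecutive anchors $i<j$.

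First suppose that both are heavy and $j=i+1$. One of $W_i$ and $W_j$ contains the other, so $|D_i\cup D_j|\le k+1-M+2s\le k+1$. Thus $D_i$ and $D_j$ are joined.

Otherwise $|Z_u|\le M$ for all $u\in[i,j]$, since these sizes change by at most $1$ at each step. At most one of $H_1,H_2,H_3$ has more than $M/2$ inner vertices in $Z_i$, and the same holds for $Z_j$. So we can choose $p\in\{1,2,3\}$ such that the set $U$ of inner vertices of $H_p$ satisfies
\[
|Z_i\cap U|\le M/2\qquad\text{and}\qquad|Z_j\cap U|\le M/2.
\]
Contract the other two factors of $A$, and project $X_i,\ldots,X_j$ to $H_p\oplus C$. The set $X_u$ projects to $W_u\cup(Z_u\cap U)\cup E_u$, where $E_u\subseteq\partial B$, and $E_u=\emptyset$ if $Z_u=\emptyset$.

Extend the walk $Z_i\cap U,\ldots,Z_j\cap U$ to an $M$-tour in $H_p$, by adding vertices one at a time before it and removing them one at a time after it. Since $H_p\equiv_M B$, some walk in $B$ follows this tour. Cut that walk off at its first visit to time $j$, and start it at its last earlier visit to time $i$. What remains is a walk in $B$, from some set $Y_i$ to some set $Y_j$, that follows $Z_i\cap U,\ldots,Z_j\cap U$. By Lemmas~\ref{lem:proj} and~\ref{lem:local}, the two sets
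\[
X'_u:=W_u\cup E_u\cup Y_u\qquad(u\in\{i,j\})
\]
are solutions of $G$ and are joined in $G$.

Finally, fix $u\in\{i,j\}$, and recall that $|Y_u|\le|Z_u\cap U|$. If $u\in\{0,\tau\}$, then $X'_u=D_u$. If $u$ is heavy, then
\[
|X'_u\cup D_u|\le(k+1-M)+4t'+M/2+s=k+1.
\]
In both cases $X'_u$ is joined to $D_u$. Hence $D_i$ and $D_j$ are joined, as required.
\end{proof}

\section{A Lower Bound for General Graphs}\label{sec:lower}

\subsection{Proof Outline}

To prove Theorem~\ref{lower-thm}, we use the following special case of OR-cross-composition.

\begin{lemma}[Bodlaender, Jansen, and Kratsch~\cite{BJK}]\label{lem:cross}
Suppose that, given any list of 3-CNF formulas on the same $n$ variables, we can build in polynomial time an instance of a parameterized problem, with parameter $n^{O(1)}$, that is a \textsf{yes}-instance exactly when some formula is satisfiable. Then the problem has no polynomial kernel, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
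\end{lemma}

We encode the formulas as binary words and store them in a prefix tree. The tokens must select a root-to-leaf path, by cutting off one child at each level. A small control gadget releases one token at a time, checks that this token is placed in the tree, and records a true literal for each clause along the path. No token is ever spare, so the tokens cannot skip these checks by cutting the tree at its root.

We first work with two kinds of constraints: certain pairs must contain a token, and the tokens must separate two sets in an auxiliary graph. In Section~\ref{sec:encode} we express both constraints using treewidth, and then using bipartiteness.

\subsection{The Construction}

List all nonempty clauses with at most three literals as $C_1,\ldots,C_{\ell-1}$, and let $C_\ell:=C_1$. So $\ell=O(n^3)$. The \emph{word} of a formula has length $\ell$. For $i<\ell$, its $i$th bit says whether the formula contains $C_i$, and its last bit is $0$. A binary word is \emph{live} if it is a prefix of the word of some input formula. The \emph{nodes} of our tree are the empty word and both children $x0$ and $x1$ of each live word $x$ with $|x|<\ell$. A node that is not live is a \emph{dead end}.

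Let $L:=2\ell$. A \emph{stage} is an integer $j\in\{1,\ldots,L\}$. Writing $j=2(i-1)+e$ with $e\in\{1,2\}$, we call $i$ its \emph{level} and $e$ its \emph{side}.

\begin{construction}\label{con}
The \emph{network} has two vertices $x^1,x^2$ for each node $x$, and both are adjacent to both vertices of each child of $x$. The vertices of the root are the two \emph{sources}. We add two \emph{sinks}. For each stage $j$, of level $i$ and side $e$, and each $\beta\in\{0,1\}$, we add two \emph{probes} $a_{j,\beta}$ and $b_{j,\beta}$. Each of them is adjacent to
\begin{itemize}[nosep]
\item both sinks;
\item $x^e$, for each node $x$ of length $i$ with last bit $1-\beta$; and
\item $x^1$ and $x^2$, for each dead end $x$ of length less than $i$.
\end{itemize}

A \emph{register} is a set of vertices, one for each of its possible values. A vertex is \emph{free} if it has no token. A register \emph{has value} $v$ if the vertex for $v$ is its only free vertex, and it is \emph{full} if it has no free vertex. We use the following registers.
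\begin{itemize}[nosep]
\item $Q$ and $Q'$ (the clock), with values $0,\ldots,L+1$.
\item $R$ and $R'$ (the lock), with values $0,1,\bot$.
\item $Y_i$ and $Y'_i$ for each level $i$, whose values are $\bot$, $0$, and the literals of $C_i$. The value $0$ has \emph{bit} $0$, each literal has bit $1$, and $\bot$ has no bit.
\item $A_j$ and $B_j$ for each stage $j$, with values $0,1,\bot$. Their vertices for $\beta\in\{0,1\}$ are the probes $a_{j,\beta}$ and $b_{j,\beta}$.
\end{itemize}
The probes are the only register vertices in the network. Any two vertices of one register form a \emph{conflict}. So do any two vertices of different registers whose values together violate one of these rules.
\begin{enumerate}[(1),nosep]
\item $Q'\in\{Q,Q+1\}$.
\item $R=R'$ unless one of them is $\bot$. Neither is $\bot$ unless $Q=L+1$.
\item $Y_i=Y'_i$ unless one of them is $\bot$. Neither is $\bot$ unless $Q=0$. No two of $Y_1,\ldots,Y_\ell$ are complementary literals.
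\item If $j$ has level $i$, and $A_j$ or $B_j$ is $\beta\in\{0,1\}$, then $Y_i$ and $Y'_i$ each have bit $\beta$.
\item If $A_j\in\{0,1\}$, then $Q\ge j$. If $A_j=\bot$, then $Q\ge j+4$ and $Q'\ge j+4$.
\item If $B_j=\bot$, then $Q\notin\{j+1,j+2,j+3\}$.
\end{enumerate}
\end{construction}

A set of tokens is \emph{good} if it meets every conflict and every path in the network from a source to a sink. We allow it to contain additional vertices outside the construction.

Let $S$ be the set of register vertices for which each $A_j$ is full, $Q=Q'=R=R'=0$, and all other registers have value $\bot$. Define $T$ in the same way, but with $R=R'=1$. Both sets are good, and both have the same size $k=O(\ell)$.

\subsection{Standard Sets}

When $Q\ge1$, let $y_i$ be the bit of $Y_i$. For a stage $j$ of level $i$ and side $e$, let $u_j$ be the vertex $v^e$, where $v:=y_1\cdots y_{i-1}(1-y_i)$. This vertex exists exactly when $y_1\cdots y_{i-1}$ is live. A good set is \emph{standard} if for some $m\in\{0,\ldots,L\}$
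\begin{itemize}[nosep]
\item $A_j$ is full for each $j>m$, and every other register has a value;
\item $m\in\{Q-1,Q\}$; and
\item $u_1,\ldots,u_m$ exist and are the only tokens outside the registers.
\end{itemize}
The sets $S$ and $T$ are standard, with $m=0$.

The \emph{tip} of a standard set is the node $x:=y_1\cdots y_{\lfloor m/2\rfloor}$. The tip and its ancestors have no tokens. So for each of these nodes, two disjoint paths of free vertices lead from the sources to its two vertices. Each token $u_j$ lies on a child of one of these nodes. The only possible token on a descendant of $x$ is $u_m$, when $m$ is odd, and it has side $1$.

\begin{remark}\label{rem:descend}
Let $v$ be a node, let $|v|<i\le\ell$, and let $\beta\in\{0,1\}$. By descending from $v$ we reach a node $v'$ that either is a dead end of length less than $i$ (possibly $v'=v$), or has length $i$ and last bit $1-\beta$. In both cases, for each stage $j$ of level $i$ and side $e$, the vertex $(v')^e$ is adjacent to $a_{j,\beta}$.
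\end{remark}

\begin{lemma}\label{lem:standard}
If one token of a standard set jumps and the result is good, then the result is standard.
\end{lemma}
\begin{proof}
Suppose the token jumps from $z$ to $z'$. Let $q$ be the value of $Q$ before the jump, and let $m$ and $x$ be as above. If $z$ is in conflict with a free vertex, then $z'$ must be that vertex. In particular, $z$ is not in conflict with two free vertices.

\smallskip\noindent\textbf{Case 1: $z$ lies in a register that has a value.}
Now $z'$ is the free vertex of this register, so the jump just changes its value. By (3), the registers $Y_i$ and $Y'_i$ can change only when $q=0$, and then $m=0$. So we need only consider a change of $Q$, which by (1) is a change by $1$. If $Q$ decreases, then $A_q$ is full by (5). So $m=q-1$, and the result is standard.

If $Q$ increases, then we must show that $m=q$. Suppose instead that $m=q-1$, and let $i$ be the level of stage $q$; so $|x|=i-1$. By (6) and (4), the probe $b_{q,y_i}$ is free. If $x$ is a dead end, then its vertices are adjacent to this probe. Otherwise the free vertex $u_q$ is adjacent to them and to the probe. Either way a free path leads from a source to a sink, a contradiction.

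\smallskip\noindent\textbf{Case 2: $z$ lies in a full register $A_j$.}
Here $j>m$, so $j\ge q$. Let $i$ be the level of $j$; note that $i>|x|$. By (1) and (5), the vertex for $\bot$ is in conflict with the free vertices of both $Q$ and $Q'$. So $z=a_{j,\beta}$ for some $\beta$.

If $j>q$, then by (5) $z'$ is the free vertex of $Q$, which is outside the network. Apply Remark~\ref{rem:descend} to $x$, descending on side $2$ except possibly at the last node. This path avoids $u_m$, since $j\ne m$. So a free path leads from a source through $z$ to a sink, a contradiction.

Thus $j=q$ and $m=q-1$, so $|x|=i-1$. By (4) we have $\beta=y_i$, since otherwise $z$ has two free conflicts. If $x$ is a dead end, then two source--sink paths, free apart from $z$, share only $z$. One token at $z'$ cannot block both. So $x$ is live, and two such paths share only $u_q$ and $z$. Hence $z'=u_q$, and the result is standard with $m$ increased by $1$.

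\smallskip\noindent\textbf{Case 3: $z=u_j$ for some $j\le m$.}
Two paths from the sources to $z$ are free apart from $z$, and share only $z$. Suppose first that $j=q$, so $m=q$. By (4) and (5), the free vertex of $A_q$ is a probe adjacent to $z$. It is adjacent to both sinks, so it must be $z'$. The result is standard with $m$ decreased by $1$.

If $j<q$, then we find two paths from $z$ to the sinks that are free apart from $z$, share only $z$, and avoid the ancestors of the node of $z$. No choice of $z'$ then gives a good set. When $q\le j+3$, rules (4)--(6) show that $A_j$ and $B_j$ each have a free probe adjacent to $z$, and these give the two paths.

When $q\ge j+4$, the stages $q-3,q-2,q-1$ include both stages of some level $i$, which is greater than the level of $j$. Both stages are at most $m$, so by (4) and (5) the probes $a_{2i-1,y_i}$ and $a_{2i,y_i}$ are free. Let $v$ be the node of $z$. Its proper descendants have no tokens. Apply Remark~\ref{rem:descend} to $v$, $i$, and $y_i$. If $v'=v$, then $z$ is adjacent to both probes. Otherwise we descend from $z$ on side $1$ to reach the first probe, and on side $2$ to reach the second.
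\end{proof}

\begin{lemma}\label{lem:or}
If jumps transform $S$ into $T$ through good sets, then some input formula is satisfiable. Conversely, if some input formula is satisfiable, then jumps transform $S$ into $T$ through standard sets that each have at most $8$ free probes.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:standard}, a transformation through good sets uses only standard sets. By (2), the first of $R$ and $R'$ to change becomes $\bot$, and at that moment $Q=L+1$. So $m=L$, and $y_1\cdots y_{\ell-1}$ is live. This word lists the clauses of an input formula. For each of these clauses $C_i$, the value of $Y_i$ is a literal of $C_i$. By (3) these literals are consistent, so the formula is satisfiable.

Conversely, let $y$ be the word of a satisfiable input formula, and fix a satisfying assignment. For each $i$, set $Y_i$ and $Y'_i$ to $0$ if $y_i=0$, and to one true literal of $C_i$ if $y_i=1$. Increase $Q'$ and then $Q$ to $1$. Now for $q=1,\ldots,L$, where $i$ denotes the level of $q$, do the following.
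\begin{itemize}[nosep]
\item Move the token on $a_{q,y_i}$ to $u_q$, and then set $B_q$ to $y_i$.
\item Increase $Q'$ and then $Q$ to $q+1$.
\item If $q\ge4$, then set $A_{q-3}$ and $B_{q-3}$ to $\bot$.
\end{itemize}
Next change $(R,R')$ from $(0,0)$ to $(\bot,0)$, $(\bot,1)$, and $(1,1)$. Finally, undo all earlier jumps in reverse order. This reaches $T$. Rules (1)--(6) hold throughout, and the free probes always belong to at most $4$ stages, with at most $2$ in each.

It remains to check that no free path from a source reaches a probe. Until it does, such a path visits only the tip $x$, its ancestors, and its descendants, because each other child of an ancestor has two tokens. Each free probe has a stage $j\le m$, of level $i\le|x|+1$, and has $\beta=y_i$. Every visited node of length less than $i$ is a prefix of $y$, so it is not a dead end. Thus the only possible neighbor of this probe on a visited node is $u_j$, which has a token.
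\end{proof}

\subsection{Encoding the Constraints}\label{sec:encode}

\begin{proof}[Proof of Theorem~\ref{lower-thm}]
For each part of the theorem, we build in polynomial time a graph $G$ that contains the vertices of Construction~\ref{con} and has two properties.
\begin{enumerate}[(i),nosep]
\item Each standard set with at most $8$ free probes is a solution.
\item Each solution that is one jump away from a standard set is good.
\end{enumerate}
By Lemmas~\ref{lem:standard} and~\ref{lem:or}, $(G,S,T)$ is then a \textsf{yes}-instance exactly when some input formula is satisfiable. Since $k=O(n^3)$, the theorem follows from Lemma~\ref{lem:cross}.

For a standard set $Z$, let $N_1$ be the union of the components of the network minus $Z$ that contain a source. Let $N_2$ be the union of the other components; it contains both sinks.

\smallskip\noindent\textbf{Treewidth.}
Start with the network and the register vertices. For each conflict $\{u,v\}$, add two copies of $K_{\eta+2}$ that contain $u$ and $v$ and whose other vertices are new. Let $g:=2\eta+8$. Add the $\eta$th power of a path $p_1\cdots p_g$, where $p_1,p_2$ are the sources, $p_{g-1},p_g$ are the sinks, and the other vertices are new.

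To prove (i), let $Z$ be such a standard set. The network minus $Z$ has a tree decomposition with one bag for each pair of a node and its parent, and one bag for the sinks, where we add the free probes to every bag. Its width is at most $4+8-1=11$. Restrict it once to $N_1$ and once to $N_2$. Attach these two decompositions to the two ends of the natural path decomposition, of width $\eta$, of the path power. What remains of each conflict clique has at most $\eta+1$ vertices and meets the rest of $G-Z$ in at most one vertex. So $G-Z$ has treewidth at most $\eta$.

To prove (ii), let $Z'$ be one jump away from a standard set, and suppose that it is not good. It has at most one token on the new vertices, the sources, and the sinks. If it misses a conflict, then it misses one of the two cliques for that conflict.

Otherwise the network has a free path $P$ from a source to a sink, and we take $P$ shortest. Among the $2\eta+4$ vertices $p_3,\ldots,p_{g-2}$, some $\eta+2$ consecutive vertices $p_a,\ldots,p_{a+\eta+1}$ are free. They induce a clique minus the edge $p_ap_{a+\eta+1}$. The free vertices among $p_1,\ldots,p_a$ induce a connected graph, since at most one vertex is missing and $\eta\ge2$. The same holds for $p_{a+\eta+1},\ldots,p_g$. Together with $P$, these give a path that replaces the missing edge. In both cases $G-Z'$ has a $K_{\eta+2}$ minor, so its treewidth exceeds $\eta$.

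\smallskip\noindent\textbf{Bipartiteness.}
Again start with the network and the register vertices. Replace each network edge by two paths of length $2$. For each conflict $\{u,v\}$, add the edge $uv$ and two new common neighbors of $u$ and $v$. Finally, add an edge from each source to each sink.

To prove (i), give color $i$ to the vertices of $N_i$. Every edge of $G-Z$ between vertices of Construction~\ref{con} joins a source to a sink, so it is properly colored. Each new vertex has at most one free neighbor, or has two free neighbors of the same color. So the coloring extends to a proper $2$-coloring of $G-Z$.

To prove (ii), again let $Z'$ be one jump away from a standard set; it contains at most one new vertex. If $Z'$ misses a conflict, then $G-Z'$ contains a triangle. If it misses a source--sink path of the network, then $G-Z'$ contains a source--sink path of even length, and hence an odd cycle.
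\end{proof}

\begin{remark}\label{rem:expansion}
In part (a), subdivide each edge of $G$ exactly $|V(G)|$ times. Each solution of $G$ is a solution of the subdivision, and each walk of solutions in the subdivision projects to one in $G$ by Lemma~\ref{lem:proj}. So the new instance is equivalent to the old one. The graphs formed in this way are $2$-degenerate and make up a class of bounded expansion. Hence Theorem~\ref{lower-thm}(a) holds on this class.
\end{remark}

\end{document}
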